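\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\capa}{cap}
\newcommand{\opt}{\operatorname{OPT}}
\newcommand{\qclp}{\operatorname{LP}_{\operatorname{QC}}}
\newcommand{\ind}{\mathbf{1}}

\title{A $0.71$-Approximation for Stochastic Bipartite Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study maximum-weight bipartite matching in the query-commit model, where
edges exist independently with known probabilities and a queried edge that
exists must be kept. Gamlath, Kale, and Svensson gave a
$(1-1/e)$-approximation. The best ratio known to date is $0.698$, and it is
$0.705$ for unweighted graphs.

We give a polynomial-time $0.71$-approximation for arbitrary weights, measured
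against the expected maximum-weight matching of the realized graph. The same
ratio holds in the price-of-information model. The proof rests on a correlation
inequality for greedy matching in bipartite graphs and on an explicit potential
function, and it needs no computer assistance. When all edge probabilities are
below a small absolute constant, we obtain the ratio $0.77$.
\end{abstract}

\section{Introduction}

In the query-commit model we are given a bipartite graph in which each edge $e$
has a weight $w_e$ and exists independently with probability $p_e$. An algorithm
may query any edge whose endpoints are both free, that is, unmatched. If the
edge exists, it joins the matching for good. In the price-of-information model of
Singla~\cite{Sin18}, the weights are independent random variables, and learning
the weight of $e$ costs $\pi_e$. The algorithm outputs a matching of probed
edges, and its utility is the weight of this matching minus the total cost.

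Gamlath, Kale, and Svensson~\cite{GKS19} gave $(1-1/e)$-approximations in both
models. For query-commit, the ratio has since been raised several times, most
recently to $0.698$ by Peng and Tang~\cite{PT26}. For unweighted and
vertex-weighted graphs, Chen, Huang, and Sun~\cite{CHS24} obtain $0.705$.

In this work we obtain the ratio $0.71$ for arbitrary edge weights in both
models (Theorems~\ref{thm:qc} and~\ref{thm:poi}). In the query-commit model the
guarantee holds against an omniscient optimum, so it improves on both records
above. If all probabilities are sufficiently small, we obtain $0.77$
(Theorem~\ref{thm:small}). We do not determine the optimal ratio. A natural
target for our approach on general instances is $3/4$, and we fall short of it;
Section~\ref{sec:small} ends with a description of the obstacles.

\subsection*{Techniques}

We start from an optimal solution $x$ of the linear program of~\cite{GKS19}, and
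we match every edge $e$ with probability at least $0.71x_e$. We split each edge
into many \emph{trials}, each active with a small probability, and run the
greedy algorithm on a sequence of trials. Two questions arise: how likely is a
trial to find both endpoints free, and in which order should the trials come?

For the first question, let $q_v$ be the probability that $v$ is free, and let
$m_v$ be the probability that no trial at $v$ has been active. The events that
$u$ and $v$ are free can be negatively correlated. However, if $u$ has had no
active trial, then the rest of the graph has evolved as if $u$ were absent, and
in a bipartite graph this only helps the other side to stay free. Applying this
to both endpoints suggests the bound
\[
 \Pr[u\text{ and }v\text{ are free}]\ \ge\ m_uq_v+m_vq_u-m_um_v .
\]
Earlier trials of the edge $uv$ itself can break this bound, but a slightly
truncated version always holds. In~\cite{GKS19} only one side makes proposals,
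which corresponds to keeping only the first term.

For the second question we use an ascending auction. Every edge receives a window
of time, starting as late as possible, and an edge that falls short of its target
moves its window earlier. The danger is that some set of edges keeps moving
earlier forever. We exclude this with a potential function of the pairs
$(q_v,m_v)$. It shows that, whatever the order of the trials, some vertex
collects more than a $0.71$ fraction of what the linear program allows it.

\subsubsection*{Organization of the Paper}
After discussing related work, we give the query-commit algorithm in
Section~\ref{sec:qc}. Section~\ref{sec:poi} treats the price-of-information
model, and Section~\ref{sec:small} treats small probabilities. Two calculations
are deferred to Appendix~\ref{app}.

\subsection*{Related Work}

Derakhshan and Farhadi~\cite{DF23} were the first to exceed $1-1/e$ for weighted
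query-commit, and Chen, Huang, Li, and Tang~\cite{CHLT25} obtained $0.641$. Huang,
Sun, Wu, and Zhao~\cite{HSWZ25} obtained $0.659$, and Peng and Tang~\cite{PT26}
obtained $0.698$, using variants of the Ranking algorithm~\cite{KVV90}. These two
algorithms need neither the probabilities nor independence, whereas ours needs
both. For the price of information, we know of no stated ratio above $1-1/e$.

Several of our tools come from contention resolution. Thinning each edge so that
it is selected with a prescribed probability is the method of Ezra, Feldman,
Gravin, and Tang~\cite{EFGT22}. MacRury, Ma, and Grammel~\cite{MMG23} study the
correlation between the two endpoints in that method. The effect of deleting a
vertex on greedy matching is familiar from~\cite{KVV90}, and MacRury and
Ma~\cite{MM24} use alternating paths to control correlations under random vertex
arrivals. Ma, MacRury, and Nuti~\cite{MMN24} study vanishing probabilities. The
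rescaling in Section~\ref{sec:small} follows the martingale technique of Blikstad,
Svensson, Vintan, and Wajc~\cite{BSVW24}. Section~\ref{sec:poi} uses the
amortization of probing costs from~\cite{KWW16,Sin18}, as does~\cite{GKS19}.

\subsubsection*{Related Work on Poisson Arrivals}
D\"utting, Feldman, and Molina~\cite{DFM26} proved that $1-e^{1-e}$ is the optimal
ratio for unweighted online matching with Poisson arrivals. Afshinmehr and
Ashuri~\cite{AA26} extended this to edge weights with free disposal. Those models
have a different benchmark, in which the vertices of one side are sampled
independently from a distribution.

\section{A $0.71$-Approximate Query-Commit Algorithm}\label{sec:qc}

Let $G=(A,B,E)$ be a bipartite graph, possibly with parallel edges. Each edge $e$
has a weight $w_e\ge0$ and exists independently with probability $p_e$. Let
$\opt$ be the expected maximum weight of a matching of existing edges; no
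query-commit algorithm earns more. We write $\delta(v)$ for the set of edges at
$v$, and $x(S)$ for $\sum_{e\in S}x_e$. In running times, we count arithmetic
operations, including $\exp$ and $\ln$, at unit cost.

We use a constant $\alpha>0.71$, fixed in Section~\ref{sec:potential}, and put
$\beta=1-\alpha$. We also use a small constant $\rho\le1/10$ with $1/\rho$ an
integer, and put $\eta=\rho^2$ and $W=13/\rho^3$.

Section~\ref{sec:lp} turns the linear program into a target and a budget for
each edge. Section~\ref{sec:trials} proves the correlation inequality, and
Section~\ref{sec:potential} introduces the potential. Section~\ref{sec:schedule}
computes the order of the trials, and Section~\ref{sec:alg} puts the parts
together.

\subsection{Upper-bounding the optimum}\label{sec:lp}

The linear program $\qclp$ maximizes $\sum_e w_ex_e$ over $x\ge0$ subject to
\[
 x(S)\le 1-\prod_{e\in S}(1-p_e)
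 \qquad\text{for all }v\in A\cup B\text{ and }S\subseteq\delta(v).
\]

\begin{lemma}[\cite{GKS19}]\label{lem:lp}
The value of $\qclp$ is at least $\opt$, and $\qclp$ is solvable in polynomial
time.
\end{lemma}

Indeed, the marginals of a maximum-weight matching are feasible, and the
constraints are separated by submodular minimization. Parallel edges affect
neither argument.

Fix an optimal solution $x$ and delete the edges with $x_e=0$. Define the
\emph{budget} and the \emph{target} of $e$ by
\[
 \lambda_e=\min\{-\ln(1-p_e),\ x_e/\rho\},\qquad g_e=\alpha(1-\rho)x_e .
\]
Note that $g_e<x_e\le\lambda_e$ and that $\lambda(\delta(v))\le1/\rho$.

\begin{lemma}\label{lem:budget}
For every vertex $v$ and every $S\subseteq\delta(v)$, we have
$g(S)\le\alpha(1-e^{-\lambda(S)})$.
\end{lemma}

\begin{proof}
If $e^{-\lambda(S)}\le\rho$, this follows from $x(S)\le1$. Otherwise let $S_1$
consist of the edges of $S$ with $\lambda_e=-\ln(1-p_e)$, and let
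$S_2=S\setminus S_1$. Since $1-e^{-y}\ge ye^{-y}$,
\[
 1-e^{-\lambda(S)}\ge\bigl(1-e^{-\lambda(S_1)}\bigr)+e^{-\lambda(S)}\lambda(S_2)
 \ge x(S_1)+\rho\lambda(S_2)=x(S).\qedhere
\]
\end{proof}

\subsection{Trials and a correlation inequality}\label{sec:trials}

A \emph{trial} is a pair $(e,a)$ with $e\in E$ and $0\le a<1$. If both endpoints of
$e$ are free, the trial adds $e$ to the matching with probability $a$. A sequence
of trials is \emph{admissible} if, for each $e$, the product of $1-a$ over the
trials of $e$ is at least $1-p_e$.

\begin{lemma}\label{lem:simulate}
A query-commit algorithm can simulate any admissible sequence of trials, even if
the numbers $a$ depend on the matches made so far.
\end{lemma}

\begin{proof}
For each edge, draw $U_e$ uniformly from $[0,p_e]$ and keep a pointer $y_e$,
initially $0$. To perform $(e,a)$ when both endpoints are free, advance $y_e$ by
$a(1-y_e)$, and query $e$ if the pointer passes $U_e$. Admissibility keeps
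$y_e\le p_e$. For $y\le p_e$, the event that $e$ exists and $U_e\le y$ has
probability $y$, independently of the other edges. So, given the matches so far,
the trial succeeds with probability $a(1-y_e)/(1-y_e)=a$.
\end{proof}

For a fixed sequence, we can equivalently declare each trial $(e,a)$
\emph{active} independently with probability $a$, and run the greedy algorithm on
the active trials. A vertex is \emph{untouched} if none of its trials is active.

A \emph{state} is a pair $s=(q,m)$ with $0<m\le q\le1$ and $q>1/4$. For a state,
put
\[
 \nu=\min\{m,\ 2q-\tfrac12\},\qquad \zeta=q-\nu/2\ \ge\tfrac14 .
\]
For two states, define
\[
 f(s_u,s_v)=\max\{\nu_u\zeta_v+\nu_v\zeta_u,\ \ m_uq_v,\ \ m_vq_u\}.
\]
The first term equals
$\nu_uq_v+\nu_vq_u-\nu_u\nu_v=q_uq_v-(q_u-\nu_u)(q_v-\nu_v)$. Hence $f$ is
nondecreasing in all four coordinates, $0\le f\le q_uq_v$, and $f=1$ when both
states are $(1,1)$. Moreover, if each coordinate drops by at most $\Delta$, then
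$f$ drops by at most $6\Delta$.

\begin{lemma}\label{lem:corr}
Fix a sequence of trials, vertices $u\in A$ and $v\in B$, and states $s_u,s_v$.
Suppose that, after the sequence, each $y\in\{u,v\}$ is free with probability at
least $q_y$ and untouched with probability at least $m_y$. Then both $u$ and $v$
are free with probability at least $f(s_u,s_v)$.
\end{lemma}

\begin{proof}
We first recall that deleting $u$ can only enlarge the set of free vertices of
$B$. Regard $u$ as matched from the start. After an active trial, each endpoint
is free exactly when it was free and the other endpoint was not. So, by
induction, at all times the run without $u$ has a superset of the free vertices
of $B$ and a subset of the free vertices of $A$. The same holds for $v$ with the
sides exchanged.

Let $P$ be the probability that $u$ and $v$ are both free, and let $\theta>0$ be
the probability that no trial joining $u$ and $v$ is active. Consider the run
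with both $u$ and $v$ deleted. Let $X$ be the product of $1-a$ over the trials at
$u$ whose other endpoint is different from $v$ and is free, in this run, at the
time of the trial. Define $Y$ in the same way for $v$. As long as a vertex stays
free, it has no effect on the others. Therefore
\[
 P=\theta\E[XY],\qquad
 \E[X]=\Pr[u\text{ is free without }v],\qquad
 \E[Y]=\Pr[v\text{ is free without }u].
\]
We always have $X\ge m_u/\theta$ and $Y\ge m_v/\theta$. This gives
$P\ge m_u\E[Y]\ge m_uq_v$, and likewise $P\ge m_vq_u$.

For the remaining term, put $c=1/\theta-1$. Consider the event that some trial
joining $u$ and $v$ is active, and that both vertices would stay free if all such
trials were removed. Its probability is $(1-\theta)\E[XY]=cP$. On this event $v$
is matched in the actual run, but is free in the run without $u$. Hence
$\E[Y]\ge q_v+cP$, and likewise $\E[X]\ge q_u+cP$.

Write $F=\nu_uq_v+\nu_vq_u-\nu_u\nu_v$ and $\sigma=\nu_u+\nu_v$. Taking
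expectations in $\theta(X-\nu_u/\theta)(Y-\nu_v/\theta)\ge0$ gives
\begin{equation}\label{eq:self}
 P\ \ge\ \nu_u\E[Y]+\nu_v\E[X]-(1+c)\nu_u\nu_v\ \ge\ F+c\,(P\sigma-\nu_u\nu_v).
\end{equation}
Suppose that $c\sigma\ge1$. The lower bounds on $X$ and $Y$ give
$P\ge(1+c)\nu_u\nu_v$, so $P\sigma\ge\nu_u\nu_v$, and \eqref{eq:self} gives
$P\ge F$. Now suppose that $c\sigma<1$. Since $\zeta_u,\zeta_v\ge1/4$, we have
$F\sigma\ge\sigma^2/4\ge\nu_u\nu_v$. By \eqref{eq:self},
$(P-F)(1-c\sigma)\ge c(F\sigma-\nu_u\nu_v)\ge0$, so again $P\ge F$.
\end{proof}

\subsection{A potential function and its implications}\label{sec:potential}

The potential has a main term $\Psi_0$ and a small correction, which pays for
replacing $m$ by $\nu$. We begin with the correction, because it determines
$\alpha$. Let
\[
 \varphi(y)=ye^{-2y},\qquad
 \ell(m)=\min\bigl\{m,\ \max\{2\beta(1+m),\,2m\}-\tfrac12\bigr\},\qquad
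 \xi(m)=\frac{8\bigl(\varphi(m)-\varphi(\ell(m))\bigr)}{m}.
\]
For $\beta$ near $0.29$, we have $\ell(m)=m$ when $m$ is near $0$ and when
$m\ge1/2$. Also, $\varphi$ increases on $[0,1/2]$. So $\xi$ is continuous and
nonnegative, and it vanishes for $m\ge1/2$. Put $J=\int_0^1\xi(m)\,dm$. The
following estimate is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:const}
There is $\beta\in(0.285,0.29)$ with $1/\beta+J<4/(1+e^{-2})$.
\end{lemma}

We fix such a $\beta$, so that $\alpha=1-\beta>0.71$. For a state $(q,m)$, write
$z=q-m/2$. Let $T(y)=\tanh y$ for $y\ge0$ and $T(y)=y$ for $y\le0$. Define
\[
 \Psi_0(q,m)=
 \begin{cases}
  4+4e^{1-4q}-4e^{-2m} & \text{if } z\le\frac14,\\[2pt]
  \bigl(\frac14+(z-\frac14)e^{-2m}\bigr)^{-1} & \text{if } \frac14\le z\le\frac12,\\[2pt]
  2+2\,T\bigl(1-2(q-m)\bigr) & \text{if } z\ge\frac12,
 \end{cases}
 \qquad
 \Psi(q,m)=\Psi_0(q,m)-\int_0^m\xi .
\]
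Put $\Gamma=-\partial\Psi/\partial q$ and $\Theta=m\,\partial\Psi/\partial m$, and
let $\Theta^0=m\,\partial\Psi_0/\partial m$. Thus $\Theta=\Theta^0-m\xi(m)\le\Theta^0$.
With
\[
 D(m,z)=ze^{-m}+\tfrac12\sinh m,\qquad m_0=\max\{0,\,1-2(q-m)\},
\]
differentiation gives
\[
 \begin{array}{lll}
  z\le\frac14: & \Gamma=16e^{1-4q}, & \Theta^0=8\varphi(m),\\[3pt]
  \frac14\le z\le\frac12: & \Gamma=D(m,z)^{-2}, & \Theta^0=2mz\,\Gamma,\\[3pt]
  z\ge\frac12: & \Gamma=D(m_0,\frac12)^{-2}, & \Theta^0=m\,\Gamma .
 \end{array}
\]
Since $D(m,\frac14)=e^m/4$ and $D(m,\frac12)=\frac12\cosh m$, the values and the
derivatives agree on both boundaries. So $\Psi$ is continuously differentiable,
and $\Gamma>0$. The heart of the analysis is an inequality for the middle range.

\begin{lemma}\label{lem:box}
Let $(m_u,z_u)$ and $(m_v,z_v)$ lie in the box $[0,1]\times[\frac14,\frac12]$, and
let $D_u,D_v$ be the corresponding values of $D$. Then
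\[
 (D_u^{-2}+D_v^{-2})(m_uz_v+m_vz_u)\ \ge\ 2m_uz_uD_u^{-2}+2m_vz_vD_v^{-2}.
\]
\end{lemma}

\begin{proof}
By continuity, assume that $m_u,m_v>0$. Let
$\epsilon_m=\partial\ln D/\partial\ln m$ and
$\epsilon_z=\partial\ln D/\partial\ln z$. Lemma~\ref{lem:elastic} in
Appendix~\ref{app} shows that, throughout the box, these numbers are nonnegative
and satisfy $(\epsilon_m+\epsilon_z-1)^2\le4\epsilon_m\epsilon_z$. Thus
$(\epsilon_mb+\epsilon_zc)(b+c)\ge bc$ for all real $b,c$.

Take $b=\ln(m_u/m_v)$, $c=\ln(z_u/z_v)$, and $d=\ln(D_u/D_v)$. Integrating along
the segment between the two points in the coordinates $(\ln m,\ln z)$ gives
$d(b+c)\ge bc$. Equivalently,
\[
 \Bigl(\frac{b+c}{2}-d\Bigr)^2\le d^2+\Bigl(\frac{b-c}{2}\Bigr)^2 .
\]
After division by $4\sqrt{m_uz_um_vz_v}/(D_uD_v)$, the claim reads
\[
 \cosh d\,\cosh\frac{b-c}{2}\ \ge\ \cosh\Bigl(\frac{b+c}{2}-d\Bigr).
\]
It follows from
$\cosh y\cosh y'=\frac12\bigl(\cosh(y+y')+\cosh(y-y')\bigr)\ge\cosh\sqrt{y^2+y'^2}$,
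which holds because $t\mapsto\cosh\sqrt t$ is convex.
\end{proof}

\begin{lemma}\label{lem:potential}
The potential has the following properties.
\begin{enumerate}
\item If the states $s_u,s_v$ both satisfy $q\ge\beta(1+m)$, then
$(\Gamma_u+\Gamma_v)f(s_u,s_v)\ge\Theta_u+\Theta_v$.
\item If a state satisfies $m<1$ and $q\ge\beta+\alpha m$, then
$\Psi(q,m)<\Psi(1,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first property we use $f\ge\nu_u\zeta_v+\nu_v\zeta_u$, and move both states
into the box of Lemma~\ref{lem:box}.

Suppose that one of the states has $z<1/4$. Since $q\ge\max\{m,\beta(1+m)\}$, we
have $\ell(m)\le\nu<m<1/2$. Hence $\Theta=8\varphi(\ell(m))\le8\varphi(\nu)$. The
state $(q,\nu)$ has $z=1/4$, has the same $\nu$, $\zeta$, and $\Gamma$, and has
$\Theta^0=8\varphi(\nu)$. It therefore suffices to prove, for any two states with
$z\ge1/4$, that
\begin{equation}\label{eq:pair}
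 (\Gamma_u+\Gamma_v)\bigl(m_uq_v+m_v(q_u-m_u)\bigr)-\Theta^0_u-\Theta^0_v\ \ge\ 0 .
\end{equation}
The second factor of the product equals $m_uz_v+m_vz_u$.

We claim that $\Gamma\ge q^{-2}$ whenever $z\ge1/4$. In the box we have
$D\le z+m/2=q$, because
$\frac12(\sinh m-m)\le m/10\le\frac14(1-e^{-m})\le z(1-e^{-m})$. For $z\ge1/2$ it
follows that $D(m_0,\frac12)\le(1+m_0)/2\le q$. This proves the claim.

Now suppose that $z_u>1/2$, so that $\Gamma_u\le4$. Decrease $m_u$ to $m_0$ while
keeping $q_u-m_u$ fixed. Then $\Gamma_u$ does not change, and the left side
of~\eqref{eq:pair} is affine in $m_u$, with slope
\[
 \Gamma_vq_v-\Gamma_u(1-q_v)\ \ge\ 1/q_v-4(1-q_v)\ \ge\ 0 .
\]
If $m_0=0$, also decrease $q_u$ to $1/2$, which keeps $\Gamma_u=4$. Neither step
increases the left side of~\eqref{eq:pair}, and afterwards $z_u=1/2$. Treat $v$
in the same way. Both points now lie in the box, where \eqref{eq:pair} is
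Lemma~\ref{lem:box}.

For the second property, we may assume that $q=\beta+\alpha m$, since $\Gamma>0$.
Then $z=\beta+(\frac12-\beta)m\in[\frac14,\frac12]$, and
$\Psi_0=1/(\frac14+I(m))$ for the log-concave function
$I(m)=(z-\frac14)e^{-2m}$. For our range of $\beta$,
\[
 I(\tfrac12)=\frac{\beta}{2e}\ >\ I(0)=\beta-\frac14\ >\ I(1)=\frac{e^{-2}}{4}.
\]
If $m\le1/2$, then $I(m)\ge I(0)$, so
$\Psi\le1/\beta<4/(1+e^{-2})-J=\Psi(1,1)$. If $1/2\le m<1$, then $I(m)>I(1)$ and
the correction equals $J$, so again $\Psi<\Psi(1,1)$.
\end{proof}

We can now show that, in any order of processing, some vertex is matched more
than Lemma~\ref{lem:budget} allows.

\begin{lemma}\label{lem:progress}
Let $r_e(t)\ge0$ be piecewise constant rates on $[t_0,t_1]$, not all zero almost
everywhere. Suppose that each vertex $v$ has a state $s_v(t)=(q_v(t),m_v(t))$ that
is Lipschitz in $t$, starts at $(1,1)$, and satisfies almost everywhere
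\[
 m_v'=-m_v\sum_{e\in\delta(v)}r_e,\qquad
 q_v'\le-\sum_{e=uv\in\delta(v)}r_e\,f(s_u,s_v).
\]
Then some vertex has $q_v(t_1)<\beta+\alpha\,m_v(t_1)$.
\end{lemma}

\begin{proof}
Suppose not. Then $q_u\ge\beta$ for all vertices and all times. Hence
$f(s_u,s_v)\ge\beta m_v$, and so $q_v'\le\beta m_v'$. It follows that, at all times,
\[
 q_v(t)\ge q_v(t_1)+\beta\bigl(m_v(t)-m_v(t_1)\bigr)\ge\beta\bigl(1+m_v(t)\bigr).
\]
By the first part of Lemma~\ref{lem:potential},
\[
 \frac{d}{dt}\sum_v\Psi(s_v)\ \ge\ \sum_{e=uv}r_e
 \bigl((\Gamma_u+\Gamma_v)f(s_u,s_v)-\Theta_u-\Theta_v\bigr)\ \ge\ 0 .
\]
A vertex with $m_v(t_1)=1$ is still in the state $(1,1)$. Every other vertex, and
there is at least one, has lost potential by the second part of
Lemma~\ref{lem:potential}. This is a contradiction.
\end{proof}

\subsection{Computing a schedule}\label{sec:schedule}

Time is divided into \emph{slots} $[t,t+1)$, indexed by the negative integers $t$.
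A \emph{table} gives each edge $e$ and slot $t$ a number
$\tau_e(t)\in\{0,\eta,2\eta,\dots,1\}$, which equals $1$ for all sufficiently early
slots. It serves as an optimistic guess of the probability that both endpoints of
$e$ are free. Put $r_e=\lambda_e/W$. A table determines a \emph{plan} as follows.

For an integer $k\le0$, let
$\capa_e(k)=r_e\sum_{k\le t<\min\{k+W,0\}}\tau_e(t)$. Let $k_e$ be the smallest $k$
with $\capa_e(k)\le g_e$. It exists because $\capa_e(0)=0$, while
$\capa_e(k)=\lambda_e>g_e$ for very negative $k$. As
$\capa_e(k-1)\le\capa_e(k)+r_e$ and $r_e<g_e$, we have $k_e<0$ and
\begin{equation}\label{eq:cap}
 g_e-r_e<\capa_e(k_e)\le g_e .
\end{equation}
The \emph{window} of $e$ is the set $\mathcal W_e$ of slots $t$ with
$k_e\le t<\min\{k_e+W,0\}$. In each slot $t$ of its window, $e$ spends $r_e$ of its
budget and has a planned gain of $r_e\tau_e(t)$. The remainder $g_e-\capa_e(k_e)$
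is added to the planned gain of the first slot. Let $\Lambda_e(t)$ and $G_e(t)$ be
the budget spent and the gain planned before time $t$, interpolated linearly
within slots. Define states by
\begin{equation}\label{eq:states}
 m_v(t)=\exp\Bigl(-\sum_{e\in\delta(v)}\Lambda_e(t)\Bigr),\qquad
 q_v(t)=\max\Bigl\{m_v(t),\ 1-\sum_{e\in\delta(v)}G_e(t)\Bigr\}.
\end{equation}
These are states because $q_v\ge1-g(\delta(v))\ge\beta$, and they are nonincreasing
in $t$. Finally, for $e=uv$, the \emph{updated table} $\tau'_e(t)$ is
$f(s_u(t),s_v(t))$ rounded up to a multiple of $\eta$.

We start with the all-ones table and update it until it stops changing. For the
final plan, write $f_e(t)=f(s_u(t+1),s_v(t+1))$ for the value of $f$ at the end of
slot $t$.

\begin{lemma}\label{lem:schedule}
The iteration stops in polynomial time. In the final plan, the planned gain of $e$
in each slot $t\in\mathcal W_e$ is at least $r_ef_e(t)$, and
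\[
 \sum_{t\in\mathcal W_e}r_ef_e(t)\ \ge\ (\alpha-3\rho)\,x_e .
\]
\end{lemma}

\begin{proof}
We first show that the update is monotone. Lowering the table can only lower
$k_e$, which can only raise $\Lambda_e(t)$. For integers $t$, we have $G_e(t)=0$ if
$t\le k_e$, and otherwise
\[
 G_e(t)=g_e-r_e\sum_{t\le t'<\min\{k_e+W,0\}}\tau_e(t').
\]
So $G_e(t)$ can only rise as well. Hence the states and the updated table can only
fall. Since we start from the largest table, $\tau'\le\tau$ in every iteration.
In particular, the planned gain of $e=uv$ in a slot $t\in\mathcal W_e$ is at least
$r_ef(s_u(t'),s_v(t'))$ for every $t'\in[t,t+1]$.

Next we show that the windows never leave a gap. Suppose that, in some iteration,
a slot $t_1$ lies in no window, and that the set $S$ of edges with an earlier
window is nonempty. We apply Lemma~\ref{lem:progress} up to time $t_1$, giving $e$
the rate $r_e$ in its window and $0$ elsewhere. Where the second term in the
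maximum in~\eqref{eq:states} is attained, the condition on $q_v'$ follows from the
previous paragraph. Where $q_v=m_v$, it follows from $f\le q_v$. By time $t_1$,
each edge of $S$ has spent exactly $\lambda_e$ and has planned exactly $g_e$, and
no other edge has started. So Lemma~\ref{lem:budget} gives, for every $v$,
\[
 q_v(t_1)\ge1-g(S\cap\delta(v))\ge\beta+\alpha\,m_v(t_1).
\]
This contradicts Lemma~\ref{lem:progress}.

Thus all windows always lie within the last $W|E|$ slots, and all earlier table
entries equal $1$. Every iteration but the last lowers some entry by at least
$\eta$, so there are at most $W|E|^2/\eta+1$ iterations.

At the end, $\tau_e(t)\le f(s_u(t),s_v(t))+\eta$. Within one slot, each coordinate
of a state drops by at most $2\lambda(\delta(v))/W\le2/(\rho W)$. Hence
$f_e(t)\ge\tau_e(t)-\eta-12/(\rho W)$. By~\eqref{eq:cap},
\[
 \sum_{t\in\mathcal W_e}r_ef_e(t)\ \ge\ g_e-\lambda_e\Bigl(\eta+\frac{13}{\rho W}\Bigr)
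 =g_e-2\rho^2\lambda_e\ \ge\ (\alpha-3\rho)x_e .\qedhere
\]
\end{proof}

\subsection{The algorithm and its analysis}\label{sec:alg}

Put $b_e=1-e^{-r_e}$. The algorithm has four steps.
\begin{enumerate}
\item Solve $\qclp$ and compute the final plan of Section~\ref{sec:schedule}.
\item List the pairs $(e,t)$ with $t\in\mathcal W_e$ in increasing order of $t$,
breaking ties arbitrarily. The $i$-th pair becomes a trial $(e,a_i)$.
\item Determine $a_1,a_2,\dots$ in turn. Let $P_i$ be the probability that both
endpoints of $e$ are free after the first $i-1$ trials. Estimate $P_i$ by
simulating these trials with private coins, and let $\widehat P_i$ be the empirical
frequency plus $\eta/2$. Set $a_i=b_e\min\{1,\ f_e(t)/\widehat P_i\}$.
\item Perform the trials using Lemma~\ref{lem:simulate}.
\end{enumerate}
The sequence is admissible, because $(1-b_e)^W=e^{-\lambda_e}\ge1-p_e$. By
Hoeffding's inequality, $O(\eta^{-2}\log(W|E|/\rho))$ samples per trial ensure
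that, with probability at least $1-\rho$,
\begin{equation}\label{eq:est}
 P_i\le\widehat P_i\le P_i+\eta\qquad\text{for all }i .
\end{equation}

\begin{theorem}\label{thm:qc}
For a sufficiently small constant $\rho$, the algorithm runs in polynomial time
and matches each edge $e$ with probability at least $0.71x_e$. In particular, its
expected weight is at least $0.71\cdot\opt$.
\end{theorem}

\begin{proof}
Fix estimates that satisfy~\eqref{eq:est}. The trial for $(e,t)$ succeeds with
probability $a_iP_i\le b_ef_e(t)\le r_ef_e(t)$, which is at most its planned gain.
So, before any trial of slot $t$, a vertex $v$ is free with probability at least
$1-\sum_{e\in\delta(v)}G_e(t+1)$. Since $a_i\le b_e$, it is untouched with
probability at least $m_v(t+1)$. An untouched vertex is free, so $v$ is free with
probability at least $q_v(t+1)$.

Lemma~\ref{lem:corr} now gives $f_e(t)\le P_i\le\widehat P_i$. Using also
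$r_e(1-r_e)\le b_e\le r_e$ and $r_e\le\eta$, we get
\[
 a_iP_i=b_ef_e(t)\frac{P_i}{\widehat P_i}\ \ge\ b_e\bigl(f_e(t)-\eta\bigr)
 \ \ge\ r_e\bigl(f_e(t)-2\eta\bigr).
\]
By Lemma~\ref{lem:schedule}, the edge $e$ is matched with probability at least
$(\alpha-3\rho)x_e-2\eta\lambda_e\ge(\alpha-5\rho)x_e$. Allowing for the failure
of~\eqref{eq:est} leaves $(\alpha-6\rho)x_e$. This is at least $0.71x_e$ for small
$\rho$, and Lemma~\ref{lem:lp} completes the proof.
\end{proof}

\section{Extension to the Price of Information}\label{sec:poi}

Now each edge $e$ has a probing cost $\pi_e\ge0$ and an independent weight
$X_e\ge0$, whose distribution has finite support and is given explicitly. Let
$\opt_{\mathrm{PoI}}$ be the largest expected utility of any algorithm. Let
$\kappa_e$ be the least solution of $\E[\max\{X_e-\kappa_e,0\}]=\pi_e$, and put
$Y_e=\min\{X_e,\kappa_e\}$.

\begin{lemma}[\cite{Sin18}]\label{lem:singla}
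$\opt_{\mathrm{PoI}}\le\E\bigl[\max_M\sum_{e\in M}Y_e\bigr]$, where $M$ ranges over
all matchings.
\end{lemma}

Edges with $\kappa_e\le0$ add nothing to this bound, so we delete them. We reduce
to Section~\ref{sec:qc} by using parallel edges, and then reorder the values
within each edge so that its probing cost is recovered.

\begin{theorem}\label{thm:poi}
There is a polynomial-time algorithm for bipartite matching in the
price-of-information model with expected utility at least
$0.71\cdot\opt_{\mathrm{PoI}}$.
\end{theorem}

\begin{proof}
Replace $e$ by parallel copies, one for each positive value $y$ of $Y_e$. The copy
has weight $y$ and exists independently with probability
$\Pr[Y_e=y\mid Y_e\le y]$. The largest weight of an existing copy, or $0$ if there
is none, is distributed as $Y_e$. By Lemma~\ref{lem:singla} and
Theorem~\ref{thm:qc}, the first three steps of the algorithm produce an admissible
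sequence of trials with expected weight at least $0.71\cdot\opt_{\mathrm{PoI}}$,
averaged over the estimates. Fix this sequence.

Number the trials of all copies of $e$ in order. Let $l_j$ be the probability that
the $j$-th is the first active one, and let $y_j$ be its weight. Only this first
active trial can affect the matching. Let $c_j$ be the probability that both
endpoints of $e$ are free at the time of the $j$-th trial, in the run without the
trials of $e$. Then $c_j$ is nonincreasing in $j$, and $e$ contributes
$\sum_jc_jl_jy_j$.

Write $Y_e=Q_e(U_e)$, where $Q_e$ is nonincreasing and $U_e$ is uniform on $[0,1]$.
Let $I_1,I_2,\dots$ be consecutive intervals starting at $0$, of lengths
$l_1,l_2,\dots$. Consider the process that matches $e$ at its $j$-th trial if
$U_e\in I_j$ and both endpoints are free, and that earns $Y_e$ for doing so. Its
matching has the same distribution as before, and $e$ now contributes
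$\sum_jc_j\int_{I_j}Q_e$. By admissibility, the probability that some trial of $e$
of weight above $y$ is active is at most $\Pr[Y_e>y]$. Hence, for each $k$,
\[
 \sum_{j\le k}l_jy_j\le\int_0^\infty\min\Bigl\{\sum_{j\le k}l_j,\ \Pr[Y_e>y]\Bigr\}\,dy
 =\sum_{j\le k}\int_{I_j}Q_e .
\]
Summation by parts shows that the contribution of $e$ has not decreased.

It remains to implement this process. Let $\theta_e=\Pr[X_e\ge\kappa_e]$, and draw
$T_e$ uniformly from $[0,\theta_e]$. Probe $e$ at the trial whose interval contains
$T_e$, provided that there is such a trial and both endpoints are free. If
$X_e\ge\kappa_e$, put $U_e=T_e$, so that $e$ is matched at once. Otherwise draw
$U_e$ from its conditional distribution given $Y_e$; then $U_e\ge\theta_e$. In both
cases $U_e\ge T_e$, so every edge that the process would match is probed in time.

The decision to probe $e$ is independent of $X_e$, and a probed edge with
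$X_e>\kappa_e$ is always matched. Therefore
\[
 \E\bigl[(X_e-Y_e)\ind[e\text{ is matched}]\bigr]
 =\E\bigl[\max\{X_e-\kappa_e,0\}\bigr]\Pr[e\text{ is probed}]
 =\pi_e\Pr[e\text{ is probed}].
\]
So the expected utility equals the expected total of $Y_e$ over the matched edges.
\end{proof}

\section{Extension to Small Probabilities}\label{sec:small}

When all probabilities are small, we can schedule as if the two endpoints of an
edge were independent, and correct the error adaptively.

\begin{theorem}\label{thm:small}
There is a constant $p_0>0$ such that, on simple bipartite graphs with all
$p_e\le p_0$, a polynomial-time query-commit algorithm has expected weight at least
$0.77\cdot\opt$.
\end{theorem}

\begin{proof}
The function $\lambda/((1+\lambda)(1-e^{-\lambda}))$ tends to $1$ at $0$ and at
infinity. It attains its minimum $\alpha_*$ at the positive root of
$e^\lambda=1+\lambda+\lambda^2$, which lies in $(1.79,1.8)$. There its value is
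$1-\lambda/(1+\lambda)^2$, so $0.77<\alpha_*<0.771$. In this proof we take
$\alpha\in(0.77,\alpha_*)$.

Run Section~\ref{sec:schedule} with $f=q_uq_v$ and
$q_v(t)=1-\sum_{e\in\delta(v)}G_e(t)$, dropping the requirements $q\ge m$ and
$q>1/4$. Lemma~\ref{lem:progress} holds in this setting too. Indeed,
$\sum_v(1/q_v+\ln m_v)$ is nondecreasing, because $q_u/q_v+q_v/q_u\ge2$. So some
vertex ends with $m_v=e^{-\lambda}$ and $1/q_v\ge1+\lambda$, where $\lambda\ge0$.
If all rates at a vertex are zero, then its state in the plan stays at $(1,1)$,
so we may take $\lambda>0$. Then $1-q_v>\alpha(1-m_v)$. The proof of
Lemma~\ref{lem:schedule} now applies as before.

Each vertex keeps a number $Z_v$, initially $1$. Go through the pairs $(e,t)$ in
order. For the $i$-th pair, with $e=uv$, put $y_i=(1-\eta)^2b_ef_e(t)$. Call an
endpoint $v$ \emph{good} if $Z_v\ge(1-\eta)q_v(t+1)$. If both endpoints are free
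and good, perform a trial with $a_i=y_i/(Z_uZ_v)\le b_e$, and multiply $Z_u$ and
$Z_v$ by $1-a_i$. Otherwise skip the pair. The sequence is admissible, and
$Z_v\ge1/5$ at all times.

Let $M_v=\ind[v\text{ is free}]/Z_v\le5$. Each $M_v$ is a martingale of mean $1$.
So is $M_vM_{v'}$ for distinct vertices on the same side, since no trial involves
both. For vertices on opposite sides, $M_uM_v$ is a submartingale.

The $j$-th pair, on an edge $uv'$, lowers $Z_u$ by at most $y_jM_{v'}$, where
$M_{v'}$ is evaluated just before that pair. Let $R$ be the sum of these terms over
the pairs at $u$ before the $i$-th. Then $Z_u\ge1-R$ and $\E[R]\le1-q_u(t+1)$.
Terms for different neighbors $v'$ are uncorrelated, and the $y_j$ of a single edge
sum to at most $\lambda_e=O(p_0)$. Hence $R$ has variance $O(p_0)$. By Chebyshev's
inequality, $u$ fails to be good with probability $O(p_0/\eta^2)$, and the same
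holds for $v$. The $i$-th pair therefore adds $e$ with probability
\[
 y_i\E\bigl[M_uM_v\ind[u,v\text{ are good}]\bigr]\ \ge\ y_i\bigl(1-O(p_0/\eta^2)\bigr).
\]
Sum over the window of $e$ using Lemma~\ref{lem:schedule}. Choosing first $\rho$ and
then $p_0$ small enough, we match $e$ with probability at least $0.77x_e$.
\end{proof}

\begin{remark}
Two obstacles separate Theorem~\ref{thm:qc} from the ratio $3/4$ and beyond.

First, with the function $f$ of Section~\ref{sec:trials}, Lemma~\ref{lem:progress}
is false for $\alpha>(3-e^{-2})/4\approx0.716$. On a single edge of rate $1$, the
states $m=e^{-t}$ and $q=m/2+(1+e^{2m-2})/4$ satisfy its hypotheses, and $q$ tends
to $(1+e^{-2})/4$.

Second, even with the true probabilities in place of $f$, the analogous lemma is
false for $\alpha>3/4$. On a four-cycle, try one perfect matching with probability
$1/2$ per edge, and then the other with probability close to $1$. Every vertex is
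almost certainly touched, and yet stays free with probability about $1/4$.

We leave open whether, in every greedy run on independent trials in a bipartite
graph, some vertex is matched with probability at least $3/4$ given that it is
touched.
\end{remark}

\appendix
\section{Proofs of Two Supplementary Results}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:const}]
The integral $J$ is continuous in $\beta$, so it suffices to prove the strict
inequality at $\beta=0.29$. Put $m_1=4/21$, $m_2=29/71$, and
$H(m)=\varphi(m)-\varphi(\ell(m))$. Then $\ell(m)=0.58m+0.08$ on $[m_1,m_2]$,
$\ell(m)=2m-\frac12$ on $[m_2,\frac12]$, and $H=0$ elsewhere. We have
$\varphi'(y)=(1-2y)e^{-2y}$ and $\varphi''(y)=-4(1-y)e^{-2y}$. We use three bounds
on $H$.

On $[m_1,m_2]$, the concavity of $\varphi$ gives
$H(m)\le0.42\,\varphi'(m_1)(m-m_1)\le0.178\,(m-m_1)$.

On the same interval, $-\varphi''$ lies between $1.04$ and $2.22$. Hence
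$H''\le-1.04+0.58^2\cdot2.22<0$. Since $H(0.36)<0.01315$ and $|H'(0.36)|<0.0013$,
the tangent at $0.36$ shows that $H\le0.0134$.

On $[m_2,\frac12]$, we have
$H(m)\le e^{-2\ell(m_2)}\int_{\ell(m)}^m(1-2y)\,dy\le1.6\,(\frac12-m)^2$.

Using the first bound up to $0.266$ and the second from there to $m_2$, we get
\begin{align*}
 \frac J8&\le0.178\Bigl(0.266-m_1-m_1\ln\frac{0.266}{m_1}\Bigr)
  +0.0134\ln\frac{m_2}{0.266}+\frac{1.6\,(\frac12-m_2)^3}{3m_2}\\
 &<0.00213+0.00575+0.00101<0.009 .
\end{align*}
Therefore $1/\beta+J<3.449+0.072=3.521$, while $4/(1+e^{-2})>3.523$.
\end{proof}

\begin{lemma}\label{lem:elastic}
For $0<m\le1$ and $\frac14\le z\le\frac12$, the numbers
$\epsilon_m=\partial\ln D/\partial\ln m$ and $\epsilon_z=\partial\ln D/\partial\ln z$
are nonnegative and satisfy $(\epsilon_m+\epsilon_z-1)^2\le4\epsilon_m\epsilon_z$.
\end{lemma}

\begin{proof}
Put $Z=ze^{-m}$, $S=\frac12\sinh m$, and $K=m(\frac12\cosh m-Z)\ge0$. Then $D=Z+S$,
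$\epsilon_z=Z/D$, and $\epsilon_m=K/D$. So we must show that $(K-S)^2\le4KZ$. For
fixed $m$, the difference $(K-S)^2-4KZ$ is convex in $z$. It therefore suffices to
check the two endpoints.

At $z=\frac12$ we have $K=mS$, and the claim becomes $(1-m)^2e^mS\le2m$. This holds
because $(1-m)e^m\le1$ and $S\le m$.

At $z=\frac14$ we have $K=me^m/4$, so $4KZ=m/4$ and
$K-S=\bigl(e^{-m}-(1-m)e^m\bigr)/4$. Both $e^{-m}$ and $(1-m)e^m$ lie in $[1-m,1]$.
Hence $(K-S)^2\le m^2/16\le m/4$.
\end{proof}

\end{document}
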